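# Poisson distributions and complex balance: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappelletti and Wiuf state two converses to the Anderson–Craciun–Kurtz theorem. The first says that an almost essential mass-action system with Poisson stationary distributions of parameter $c$ is complex balanced at $c$. We prove it at full strength from one identity and one limit. The second says that a complex balanced distribution on a single irreducible component forces deterministic complex balance. We show by a three-state example that this is false as stated. We then give an elementary proof for every component containing a state at least as large as the sum of the complexes, and determine exactly the components on which the statement holds for all rate constants.

## 1. Definitions and results

### 1.1 Setting

We use the definitions of [CW]. A *reaction network* $\mathcal G$ is a finite directed graph without loops or isolated vertices. Its vertices are the *complexes* $y\in\mathcal C\subset\mathbb N^n$, its edges $y\to y'$ are the *reactions*, and its connected components are the *linkage classes*. It is *weakly reversible* if every reaction lies on a directed cycle.

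The reaction $y\to y'$ takes a state $x\in\mathbb N^n$ to $x-y+y'$ at a rate $\lambda_{y\to y'}(x)$, which is positive if $x\ge y$ and zero otherwise. When the rate is positive, we call $x$ a *predecessor* of $x-y+y'$. Under *mass-action kinetics*,
$$\lambda_{y\to y'}(x)=\kappa_{y\to y'}\frac{x!}{(x-y)!}\qquad(x\ge y),$$
with constants $\kappa_{y\to y'}>0$. We write $x!=\prod_i x_i!$, $c^x=\prod_i c_i^{x_i}$ and $|x|=\sum_i x_i$.

An *irreducible component*, or just *component*, is a nonempty set $\Gamma$ such that the states reachable from any $x\in\Gamma$ are exactly those of $\Gamma$. The network is *almost essential* if all but finitely many states lie in components. The subnetwork $\mathcal G_\Gamma$, with complexes $\mathcal C_\Gamma$, consists of the reactions that have positive rate somewhere in $\Gamma$.

Functions are extended by zero outside their domains. A probability distribution $\pi$ on $\Gamma$ is *stationary* if
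$$\sum_{y\to y'}\pi(x-y'+y)\,\lambda_{y\to y'}(x-y'+y)=\pi(x)\sum_{y\to y'}\lambda_{y\to y'}(x)\qquad(x\in\Gamma).\tag{1}$$
It is *complex balanced* if
$$\sum_{z:\,z\to y}\pi(x-y+z)\,\lambda_{z\to y}(x-y+z)=\pi(x)\sum_{z:\,y\to z}\lambda_{y\to z}(x)\qquad(x\in\Gamma,\ y\in\mathcal C_\Gamma).\tag{2}$$
Summing (2) over $y$ gives (1).

For a mass-action system and $c\in\mathbb R^n_{>0}$, put
$$b_y=\sum_{z:\,z\to y}\kappa_{z\to y}c^z-\sum_{z:\,y\to z}\kappa_{y\to z}c^y,\qquad p(x)=\frac{c^x}{x!}\quad(x\in\mathbb N^n).$$
The system is *complex balanced at $c$* if every $b_y$ is zero. Such a $c$ is an equilibrium of the deterministic model, whose vector field at $c$ is $\sum_y b_y\,y$. The system is *complex balanced* if such a $c$ exists. Let $\pi^c_\Gamma$ be the restriction of $p$ to $\Gamma$, normalised to have mass one.

### 1.2 Results

**Theorem 1** ([CW, Theorem 5.1]). *Let $(\mathcal G,\kappa)$ be an almost essential mass-action system and let $c\in\mathbb R^n_{>0}$. Then $\pi^c_\Gamma$ is stationary for every component $\Gamma$ if and only if the system is complex balanced at $c$.*

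**Theorem 2** (corrected form of [CW, Theorem 4.3]). *Let $\Gamma$ be a component.*

* *(a) For any kinetics, if $\Gamma$ carries a complex balanced distribution, then $\mathcal G_\Gamma$ is weakly reversible.*
* *(b) For mass-action kinetics, if $(\mathcal G_\Gamma,\kappa)$ is complex balanced at $c$, then $\pi^c_\Gamma$ is the unique complex balanced distribution on $\Gamma$.*
* *(c) For mass-action kinetics, suppose that $\Gamma$ carries a complex balanced distribution and that*
$$\Gamma\text{ contains a state }x^*\ge\sum_{y\in\mathcal C_\Gamma}y.\tag{H}$$
*Then $(\mathcal G_\Gamma,\kappa)$ is complex balanced.*

Theorem 4.3 of [CW] asserts this without (H). That version cannot be proved, because it is false (Section 3). Theorem 3 in Section 5 shows that our argument covers every component on which that version holds for all rate constants.

### 1.3 Previous work and what is new

Anderson, Craciun and Kurtz [ACK] proved that complex balance at $c$ makes $\pi^c_\Gamma$ stationary. Identity (4) below is their computation; Baez and Fong [BF] give it in terms of coherent states.

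The simplest proof of Theorem 1 that I know is the one in [CW], which is already fairly short. It quotes [ACK] for one direction. For the other, it rewrites (1) deep inside the orthant, concludes that two multivariate polynomials coincide, and shows through leading monomials that falling factorials are linearly independent. Our proof includes both directions and uses no polynomials. It reads off a nonzero $b_y$ as a limit, by letting the count of one species tend to infinity.

The argument for Theorem 4.3 in [CW] uses an auxiliary Markov chain, an auxiliary network with fictitious species, the deficiency zero theorem and [ACK]. Its conclusion is restated in [CJ1, Section 5], and I know of no earlier correction. Our proof of Theorem 2 uses none of these tools.

Some of its ingredients are known:

* The circulation lemma and the logarithmic linear algebra in Step 3 are classical; see Horn [Ho].
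* The term "copy" comes from Cappelletti and Joshi [CJ2].
* Step 1 is the mass-action case of a factorisation that Hoessly, Wiuf and Xia [HWX, Proposition 2.3] obtain by iteratively splitting the reaction graph into cycles. Here it follows from a sum of squares.
* Step 2 uses the familiar rounding of a line segment to a lattice path.

To my knowledge, the limit argument, the counterexample, condition (H) and Theorem 3 are new.

## 2. Proof of Theorem 1

For every $u\in\mathbb Z^n$, cancelling factorials gives
$$p(u+y)\,\lambda_{y\to y'}(u+y)=\kappa_{y\to y'}c^y\,p(u).\tag{3}$$
So, under the weights $p$, the net flow into a state $x$ is
$$r(x):=\sum_{y\to y'}\kappa_{y\to y'}c^y\,\big[p(x-y')-p(x-y)\big]=\sum_{z\in\mathcal C}b_z\,p(x-z).\tag{4}$$
If $x$ and all its predecessors lie in $\Gamma$, then equation (1) for $\pi^c_\Gamma$ at $x$ says exactly that $r(x)=0$.

**If.** Let $b=0$, so that $r=0$. Sum $r$ over a component $\Gamma$; the total flow is finite by (3). Flows within $\Gamma$ cancel and no transition leaves $\Gamma$, so the flow entering $\Gamma$ is zero. Since $p>0$ on $\mathbb N^n$, all predecessors of states of $\Gamma$ lie in $\Gamma$. Hence (1) holds.

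**Only if.** The network is almost essential, so for all but finitely many $x$, the state $x$ and each of its predecessors lie in components. These components all contain $x$, so they coincide. Hence $r(x)=0$ for all but finitely many $x$.

Suppose $b\ne0$. Among the complexes with $b_y\neq0$, choose $y$ with $y_1$ largest and, subject to that, $|y|$ smallest. Let $e_1=(1,0,\dots,0)$. Any other $z$ with $b_z\ne0$ falls under one of two cases.

* If $z_1<y_1$, then $p(Ne_1+y-z)/p(Ne_1)$ is a constant times $N!/(N+y_1-z_1)!$, which tends to $0$ as $N\to\infty$.
* If $z_1=y_1$, then $z_i>y_i$ for some $i\ge2$, so $p(Ne_1+y-z)=0$.

By (4),
$$b_y=\lim_{N\to\infty}\frac{r(y+Ne_1)}{p(Ne_1)}=0,$$
a contradiction. ∎

## 3. A counterexample to Theorem 2(c) without (H)

Consider the mass-action system
$$3A\rightleftharpoons 2A+B\rightleftharpoons 3B,$$
with rate constant $1$ on the two reactions into $2A+B$ and rate constant $3$ on the two reactions out of it. The set
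$$\Gamma=\{(3,0),\,(2,1),\,(0,3)\}$$
is a component, and $\mathcal G_\Gamma=\mathcal G$. All four transitions in $\Gamma$ have rate $6$, so the uniform distribution is stationary.

For $x\in\Gamma$ and $y\in\mathcal C$, we have $x\ge y$ only when $x=y$. Thus (2) reads $0=0$ when $x\ne y$, and it coincides with (1) when $x=y$. The uniform distribution is therefore complex balanced.

However, deterministic balance at $3A$ and $3B$ would require
$$c_A^3=3c_A^2c_B=c_B^3.$$
For positive $c$ this gives $c_A=c_B$, and then $1=3$. So the system is not complex balanced.

This refutes Theorem 4.3 and Corollary 4.4 of [CW] as stated. The gap is in their Appendix B.4. There the fictitious species $\hat x$ contribute a factor $\hat c^{\hat x}$, which is dropped because the distribution does not depend on $\hat x$. But on a component of the auxiliary network, $\hat x$ can be a nonconstant function of $x$, as it is in this example. The factor then cannot be dropped.

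## 4. Proof of Theorem 2

A *circulation* on a finite directed graph is a nonnegative weighting $w$ of the edges such that inflow equals outflow at every vertex.

**Lemma.** *Let $w$ be a circulation.*

* *(i) Every edge of positive weight lies on a directed cycle.*
* *(ii) If $h$ is a function on the vertices and $h(y)\,w(y\to y')$ is also a circulation, then $h(y)=h(y')$ whenever $w(y\to y')>0$.*

*Proof.* For every function $\varphi$ on the vertices,
$$\sum_{y\to y'}w(y\to y')\,\big(\varphi(y')-\varphi(y)\big)=0.\tag{5}$$
For (i), let $w(z\to z')>0$, and let $\varphi$ be the indicator of the vertices reachable from $z'$. No term of (5) is negative, so all terms vanish. Hence $\varphi(z)=1$.

For (ii), apply (5) to $w$ with $\varphi=h^2$, and to $hw$ with $\varphi=h$:
$$\sum w\,\big(h(y')-h(y)\big)^2=\sum w\,\big(h(y')^2-h(y)^2\big)-2\sum h(y)\,w\,\big(h(y')-h(y)\big)=0.\qquad∎$$

Fix $\Gamma$ and delete the reactions outside $\mathcal G_\Gamma$, so that $\mathcal G=\mathcal G_\Gamma$. This does not affect (1) or (2). Species that no longer occur are constant on $\Gamma$, and their entries of $c$ are irrelevant.

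For a distribution $\pi$ on $\Gamma$ and $u\in\mathbb N^n$, put
$$J_u(y\to y')=\pi(u+y)\,\lambda_{y\to y'}(u+y).$$
Both sides of (2) vanish if $x\not\ge y$. They also vanish if $x\notin\Gamma$, since no transition leaves $\Gamma$. Substituting $u=x-y$, we see that

> $\pi$ is complex balanced if and only if every $J_u$ is a circulation.

For $u\in\mathbb N^n$, call $u+L$ a *copy* of the linkage class $L$. If $\mathcal G$ is weakly reversible, the states of a copy are reachable from one another, so each copy lies in $\Gamma$ or is disjoint from it. Each $L$ then has a copy in $\Gamma$, because $\mathcal G=\mathcal G_\Gamma$.

### Part (a)

Every reaction has positive weight in some $J_u$. Apply Lemma (i). ∎

### Part (b)

The weights $\kappa_{y\to y'}c^y$ form a positive circulation, so $\mathcal G$ is weakly reversible. Take $\pi=\pi^c_\Gamma$. By (3), the restriction of $J_u$ to $L$ is a positive multiple of this circulation if $u+L\subseteq\Gamma$, and is zero otherwise. So $\pi^c_\Gamma$ is complex balanced.

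If $\pi'$ is also complex balanced, apply Lemma (ii) on each copy in $\Gamma$, with $h(y)=\pi'(u+y)/\pi^c_\Gamma(u+y)$. It shows that no transition changes $\pi'/\pi^c_\Gamma$. This ratio is therefore constant on $\Gamma$, and $\pi'=\pi^c_\Gamma$. ∎

### Part (c)

Let $\pi$ be complex balanced. By (a), $\mathcal G$ is weakly reversible. By (1), a zero of $\pi$ passes to all its predecessors, so $\pi>0$ on $\Gamma$. Write $\pi(x)=e^{g(x)}/x!$. On a copy $u+L\subseteq\Gamma$,
$$J_u(y\to y')=\kappa_{y\to y'}\,e^{g(u+y)}/u!.\tag{6}$$

Choose a permutation $\sigma$ of $\mathcal C$ whose orbits are the linkage classes, and put $\xi_y=\sigma(y)-y$. A *$y$-move* takes a state $x\ge y$ to $x+\xi_y$. It stays within a copy, so it cannot leave $\Gamma$. Let
$$V=\Big\{a\in\mathbb R^{\mathcal C}:\ \sum_y a_y\xi_y=0\Big\}.$$
A closed walk of moves in $\Gamma$ has a *count vector* $a\in V$, where $a_y$ is its number of $y$-moves. Let $W\subseteq V$ be the span of these count vectors.

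**Step 1: all $y$-moves in $\Gamma$ change $g$ by the same amount $\alpha_y$.** Take two copies $u+L$ and $v+L$ in $\Gamma$. By (6) and Lemma (ii), $g(u+y)-g(v+y)$ is constant for $y\in L$. So $\alpha_y=g(u+\sigma(y))-g(u+y)$ does not depend on the copy. Summing around closed walks gives $\alpha\perp W$.

**Step 2: (H) implies $W=V$.** The space $V$ is defined by integer equations and contains $(1,\dots,1)$. It is therefore spanned by vectors with positive integer entries. Let $a$ be such a vector.

Start at $x^*$, and for each $y$ perform a $y$-move at the times
$$0,\ \frac1{a_y},\ \dots,\ \frac{a_y-1}{a_y},$$
breaking ties arbitrarily. We check that every move is allowed.

Suppose that a $z$-move is next, at time $t$, and that $k_y$ moves of type $y$ have been made so far. The numbers $s_y=k_y-ta_y$ lie in $[0,1]$, and $s_z=0$. Since $a\in V$, the current state is
$$x^*+\sum_y k_y\xi_y=x^*+\sum_y s_y\xi_y\ \ge\ \sum_y\big[(1-s_y)\,y+s_y\,\sigma(y)\big]\ \ge\ z.$$
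So the move is allowed. The walk ends at $x^*$ and has count vector $a$. Hence $W=V$.

**Step 3: $W=V$ implies complex balance.** Now $\alpha$ is orthogonal to the kernel of the matrix with columns $\xi_y$, so it lies in the row space. That is, $\alpha_y=\theta\cdot\xi_y$ for some $\theta\in\mathbb R^n$. Put $c_i=e^{\theta_i}$.

For each $L$, take a copy $u+L\subseteq\Gamma$. The function $y\mapsto g(u+y)-\theta\cdot y$ is invariant under $\sigma$, so it is constant on $L$. By (6), the weights $\kappa_{y\to y'}c^y$ on $L$ are a multiple of the circulation $J_u$. Hence every $b_y$ is zero. ∎

This also repairs Corollary 4.4 of [CW].

**Corollary.** *A mass-action system is complex balanced if and only if some component containing a state $x\ge\sum_{y\in\mathcal C}y$ carries a complex balanced distribution. If the system is complex balanced at $c$, then $\pi^c_\Gamma$ is the unique complex balanced distribution on each component $\Gamma$.*

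*Proof.* A component containing such a state has $\mathcal G_\Gamma=\mathcal G$, so (c) applies. Conversely, let the system be complex balanced at $c$. It is weakly reversible by Lemma (i). Every transition can therefore be undone, so every state lies in a component. Each $\mathcal G_\Gamma$ is a union of linkage classes of $\mathcal G$, hence is complex balanced at $c$, and (b) applies. ∎

## 5. The exact range of the original statement

This section is not needed for Theorems 1 and 2. Condition (H) was used only to obtain $W=V$, and we now show that this equality is necessary. Consider the original assertion:

> (E) $\Gamma$ carries a complex balanced distribution if and only if $(\mathcal G_\Gamma,\kappa)$ is complex balanced.

If $\mathcal G_\Gamma$ is not weakly reversible, both sides are false by Theorem 2(a) and Lemma (i), so (E) holds. Otherwise, define $V$ and $W$ as in Section 4. They do not depend on $\kappa$.

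**Theorem 3.** *Let $\mathcal G_\Gamma$ be weakly reversible. Then (E) holds for all rate constants if and only if $W=V$.*

*Proof.* If $W=V$, use Theorem 2(b) and Steps 1 and 3.

Suppose $W\neq V$, and choose $\alpha\in V\setminus\{0\}$ orthogonal to $W$. Every transition is a sequence of moves, so moves lead from any state of $\Gamma$ to any other. Since $\alpha$ sums to zero around closed walks, summing it along walks from a base state defines a function $g$ on $\Gamma$ that changes by $\alpha_y$ under each $y$-move.

For each $L$, fix a copy $u_L+L\subseteq\Gamma$ and put $\rho_y=e^{g(u_L+y)}$ for $y\in L$. Take a positive circulation $w$ on $\mathcal G_\Gamma$, for example a sum of cycles covering all reactions. Set
$$\kappa_{y\to y'}=w(y\to y')/\rho_y.$$

This system is not complex balanced. If it were complex balanced at $c$, Lemma (ii) would make $c^y/\rho_y$ constant on each $L$. Then $\alpha_y=\xi_y\cdot\log c$, so $\alpha\perp V$, a contradiction.

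On the other hand, on any copy $u+L\subseteq\Gamma$, the ratio $e^{g(u+y)}/\rho_y$ is constant in $y$. By (6), the measure $e^{g(x)}/x!$ satisfies (2). It remains to show that this measure has finite mass. It suffices to prove $g(x)\le K(1+|x|)$ for some constant $K$.

We use Dickson's lemma, which says that every subset of $\mathbb N^n$ has finitely many minimal elements, together with a standard translation argument (see, for example, [PDZL, Section 3]).

Let $x,x'\in\Gamma$ and $v\in\mathbb N^n$, with $x+v\in\Gamma$. Translating a walk from $x$ to $x'$ by $v$ shows that $x'+v\in\Gamma$ and that $g(x'+v)-g(x+v)=g(x')-g(x)$. Hence the set and the function
$$P=\{v\in\mathbb N^n:\ x+v\in\Gamma\},\qquad \gamma(v)=g(x+v)-g(x)\quad(v\in P)$$
do not depend on $x\in\Gamma$. Let $K$ bound $|g|$ on the minimal elements of $\Gamma$, and $|\gamma|$ on the minimal elements of $P\setminus\{0\}$.

If $x\in\Gamma$ is not minimal, write $x=x'+v$ with $x'\in\Gamma$ and $v\in P\setminus\{0\}$. Choose a minimal element $v_0\le v$ of $P\setminus\{0\}$. Both $x'+v_0$ and $x$ lie in $\Gamma$, so $v-v_0\in P$. Therefore $x-v_0=x'+(v-v_0)\in\Gamma$, and
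$$g(x)=g(x-v_0)+\gamma(v_0)\le g(x-v_0)+K.$$
Induction on $|x|$ gives the bound. So $\Gamma$ carries a complex balanced distribution, and (E) fails. ∎
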